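\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newtheorem*{introA}{Theorem A}
\newtheorem*{introAprime}{Theorem A$'$}
\newtheorem*{introB}{Theorem B}

\newcommand{\defeq}{\overset{\text{def}}{=}}
\newcommand{\isom}{\overset{\sim}{\rightarrow}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fN}{\mathfrak N}
\newcommand{\dsup}{\delta_{\mathrm{sup}}}
\newcommand{\ab}{\mathrm{ab}}
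\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{A short proof of the pro-$\cC$ Neukirch--Uchida theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cC$ be a full class of finite groups such that the prime numbers
$p$ with $\bZ/p\bZ\in\cC$ have positive upper Dirichlet density.
Shimizu proved that the Neukirch--Uchida theorem remains true for the
maximal pro-$\cC$ Galois groups of number fields.
We give a short proof, using only standard class field theory and the
Chebotarev density theorem.
After Neukirch's local argument, carried out for a single prime number
$l$, it consists of two applications of one lemma on characters of
order $l$. The first recovers the residue characteristics, and the
second produces the field isomorphism.
The method also proves the relative version of Shimizu's theorem
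without its hypothesis on complex primes.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

By the theorem of Neukirch and Uchida, an isomorphism of absolute Galois
groups of number fields comes from one and only one isomorphism of
fields (cf.\ \cite{Neukirch1,Uchida1}).
The same is true for the Galois groups of solvably closed extensions
(cf.\ \cite{Neukirch2,Uchida2}).
Other quotients have since been treated by Sueyoshi \cite{Sueyoshi}
($p$-closed extensions), by Ivanov \cite{Ivanov} and Shimizu
\cite{Shimizu1} (restricted ramification), and by Sa\"\i di and Tamagawa
\cite{ST} (solvable quotients of bounded length).

The purpose of this paper is to give a short proof of the pro-$\cC$
version, which is due to Shimizu \cite[Theorem A]{Shimizu2}.
For a full class $\cC$ of finite groups and a number field $K$, denote by
$G_K^{\cC}=G(K^{\cC}/K)$ the maximal pro-$\cC$ quotient of the absolute
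Galois group, and put
\[
\Sigma(\cC)\defeq\{p\text{ prime}\mid\bZ/p\bZ\in\cC\}.
\]
Upper Dirichlet density is denoted by $\dsup$.

\begin{introA}[Corollary \ref{proC}]
Let $K_1,K_2$ be number fields, and let $\cC_1,\cC_2$ be full classes of
finite groups, at least one of which satisfies $\dsup(\Sigma(\cC_i))>0$.
Then $\tau\mapsto(g\mapsto\tau^{-1}g\tau)$ is a bijection
\[
\Iso(K_2^{\cC_2}/K_2,K_1^{\cC_1}/K_1)\longrightarrow
\Iso(G_{K_1}^{\cC_1},G_{K_2}^{\cC_2}).
\]
Thus $G_{K_1}^{\cC_1}\simeq G_{K_2}^{\cC_2}$ implies $K_1\simeq K_2$.
\end{introA}

Call a field \emph{$p$-closed} if it has no cyclic extension of degree
$p$. We prove directly the following more general statement, which is
deduced from Theorem A in \cite[Corollary A.1]{Shimizu2}.

\begin{introAprime}[Theorem \ref{main}]
Let $\Omega_1/K_1$ and $\Omega_2/K_2$ be Galois extensions of number
fields $K_1,K_2$. Suppose that $\Omega_1$ and $\Omega_2$ are $p$-closed
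for all $p$ in a set $\Sigma$ of prime numbers with $\dsup(\Sigma)>0$.
Then each isomorphism $G(\Omega_1/K_1)\isom G(\Omega_2/K_2)$ is induced
by exactly one element of $\Iso(\Omega_2/K_2,\Omega_1/K_1)$.
\end{introAprime}

A few more lines give a relative statement, for which one prime number is
enough.

\begin{introB}[Theorem \ref{relative}]
Let $l$ be a prime number, and let $\Omega_1/K_1$ and $\Omega_2/K_2$ be
Galois extensions of number fields $K_1,K_2$, with $\Omega_1$ and
$\Omega_2$ both $l$-closed.
Then each isomorphism $G(\Omega_1/K_1)\isom G(\Omega_2/K_2)$ that commutes
with the restriction maps to the maximal abelian pro-$l$ quotient
$G_{\bQ}^{\ab,(l)}$ of $G_{\bQ}$ is induced by exactly one element of
$\Iso(\Omega_2/K_2,\Omega_1/K_1)$.
\end{introB}

Taking $\Omega_i=K_i^{\cC_i}$, we obtain \cite[Theorem B]{Shimizu2}
without the hypothesis made there that $2\in\Sigma(\cC_i)$ or that some
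$K_i$ has a complex prime.

Here is the plan of the proof. We work throughout with one prime number
$l\in\Sigma$, chosen so that the primes $p\in\Sigma$ with
$p\equiv1\bmod l$ still have positive upper density.
In \S\S\ref{sec:local}--\ref{sec:corr}, we attach to an isomorphism of
Galois groups a bijection $\phi$ between the primes of norm
$\equiv1\bmod l$ of the two fields.
It is compatible with the values of characters of order $l$, up to
nonzero scalars.

In \S\ref{sec:char}, we prove the lemma on which the rest depends (Lemma
\ref{key}): a linear relation between primes which is tested by characters
of order $l$, and which holds on a set of positive upper density, holds
with only finitely many exceptions.
We apply it first to the relation
\[
\sum_{\p\mid p}c_{\p}\,\phi(\p)=\sum_{\q\mid p}\q
\qquad(c_{\p}\in\bF_l^{\ast}).
\]
This holds for local reasons when $p\in\Sigma$ is unramified and
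$\equiv1\bmod l$. So it holds for almost all $p\equiv1\bmod l$, and
$\phi$ preserves residue characteristics there.
In \S\ref{sec:fields}, we apply the lemma to the relation
\[
\phi(\fP|_{L_1})=\tau^{-1}(\fP),
\]
where $L_1,L_2$ are corresponding finite layers, $\fP$ is a prime of a
number field $N$ containing both, and $\tau\colon L_2\to N$ is an
embedding. By the pigeonhole principle, some $\tau$ satisfies it on a set
of positive upper density, and this $\tau$ is the required isomorphism.
The theorems are deduced in \S\ref{sec:main}.

These two steps replace the recovery of the global cyclotomic characters,
the separatedness theorem for decomposition groups in cyclotomic
extensions, and the adaptation of Uchida's argument with embedding
problems and group rings, which are carried out in
\cite[\S\S2, 4, 5]{Shimizu2}. No result of \cite{Shimizu2}, and no form of
the Neukirch--Uchida theorem, is used below.

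Several ideas are borrowed. The argument of \S\ref{sec:local} is
Neukirch's (cf.\ \cite{Neukirch1}, \cite[Chapter XII, \S1]{NSW}); a
variant close to ours, for fields containing $\mu_l$, is given by Karshon
and Shusterman \cite{KS}. The local correspondence of \S\ref{sec:corr} is
essentially that of \cite[\S3]{Shimizu2}, and it is classical to recognize
Frobenius elements by their action on tame inertia.
Lemma \ref{choice} is the density computation of \cite[\S6]{Shimizu2},
and the Chebotarev bound in the first half of the proof of Lemma
\ref{key} is used for Kummer extensions in \cite[\S4]{Shimizu2}.
The device of comparing the given isomorphism with finitely many field
embeddings at completely split primes comes from
\cite[Proposition 3.3]{Shimizu1}. It is applied there to
$\bZ_l$-extensions, and a complex prime is needed to have enough of them;
characters of order $l$ are always plentiful.
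Such characters were used by Smit \cite{Smit}, following \cite{CdSLMS}, to
obtain a field isomorphism from an isomorphism of character groups that
preserves all $L$-series. Proposition \ref{fields} is close in spirit to
his theorem.

We also mention some recent results in other directions.
Karshon and Shusterman \cite{KS} treat pro-$l$-by-cyclotomic and tame
quotients. Shimizu \cite{Shimizu3} treats $p$-closed extensions having a
complex prime, for a single $p$, using results of \cite{Shimizu2} and
assuming the weak $p$-adic Schanuel conjecture (of which, as reported
there, a proof has been announced).
Neither result covers Theorem A for totally real $K_i$ with
$2\notin\Sigma(\cC_i)$, since $K_i^{\cC_i}$ is then totally real.
Solomatin \cite{Solomatin} gives a representation-theoretic proof of
Uchida's step, free of embedding problems, for open subgroups of $G_{\bQ}$
and of its maximal prosolvable quotient.

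\section*{Notation}

\begin{itemize}[leftmargin=*]
\item
``Almost all'' means ``all but finitely many''. Homomorphisms of
profinite groups are continuous. A class of finite groups is \emph{full}
if it is nonempty and closed under subgroups, quotients and extensions.
The maximal pro-$p$ quotient of a profinite group $G$ is $G^{(p)}$.

\item
The absolute Galois group of a field $k$ is $G_k$.
A nontrivial finite $p$-group has a quotient of order $p$, so a
$p$-closed field contains the maximal pro-$p$ extension of each of its
subfields.

\item
$\Iso(\Omega_2/K_2,\Omega_1/K_1)$ is the set of field isomorphisms
$\tau\colon\Omega_2\isom\Omega_1$ with $\tau(K_2)=K_1$. Such a $\tau$
\emph{induces} the isomorphism $g\mapsto\tau^{-1}g\tau$ of Galois groups.

\item
Primes are nonarchimedean unless we say otherwise, and Galois groups act
on them on the left. Let $M$ be algebraic over $\bQ$, and let $v$ be a
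prime of $M$ or of an algebraic extension of $M$. Then $M_v$ is the union
of the completions at $v$ of the number fields contained in $M$.
If $\Omega/M$ is Galois and $v$ is a prime of $\Omega$, its stabilizer
$D_v(\Omega/M)$ is identified with $G(\Omega_v/M_v)$.

\item
The norm of a prime $\p$ of a number field is $\fN(\p)$. For a set $Z$ of
primes of a number field,
\[
\dsup(Z)\defeq\limsup_{s\to1+0}\
\Bigl(\sum_{\p\in Z}\fN(\p)^{-s}\Bigr)\Big/\log\frac1{s-1}.
\]
This function of $Z$ is finitely subadditive and vanishes on finite sets.

\item
In \S\S\ref{sec:local}--\ref{sec:fields}, $l$ is a fixed prime number
(possibly $2$). We put $H^n(G)\defeq H^n(G,\bF_l)$, with trivial action,
and $H^n(k)\defeq H^n(G_k)$.

\item
Let $F$ be a number field. We put
\[
S_F\defeq\{\p\mid\fN(\p)\equiv1\bmod l\}
=\{\p\mid\p\nmid l,\ \mu_l\subset F_{\p}\}.
\]
If $\chi\in H^1(F)=\Hom(G_F,\bF_l)$ is unramified at $\p$, then
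$\chi(\p)\in\bF_l$ is its value at a Frobenius element at $\p$.
We extend this notation linearly to formal $\bF_l$-linear combinations of
primes at which $\chi$ is unramified.
\end{itemize}

\section{Decomposition groups in $l$-closed extensions}\label{sec:local}

In this section, we give a cohomological condition for a subgroup of a
Galois group to fix a prime. We use the following facts from class field
theory. For a finite extension $k/\bQ_p$, the group $H^2(k)$ is dual to
$\mu_l(k)$, and restriction to a finite extension $k'$ multiplies the
invariants in $\Br(k)\simeq\bQ/\bZ$ by $[k':k]$
(cf.\ \cite[Chapter VII, \S\S1--2]{NSW}).
For a number field $F$, the sum of the local invariants gives an exact
sequence
\begin{equation}\label{brauer}
0\to\Br(F)\to\bigoplus_w\Br(F_w)\to\bQ/\bZ\to0,
\end{equation}
where the archimedean primes are included (cf.\ \cite[(8.1.17)]{NSW}).

\begin{lem}\label{cft}
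Let $k/\bQ_p$ and $M/\bQ$ be algebraic extensions.
\begin{itemize}
\item[$(i)$]
If $\mu_l\subset k$ and $l^\infty\nmid[k:\bQ_p]$, then
$H^2(k)\simeq\bF_l$. Otherwise $H^2(k)=0$.
\item[$(ii)$]
For $n=1,2$ and any finite set $T$ of primes of $M$, the map
$H^n(M)\to\prod_{w\in T}H^n(M_w)$ is surjective.
\item[$(iii)$]
Suppose that $l\neq2$ or $\sqrt{-1}\in M$. If $H^2(M)\neq0$, then
$H^2(M_w)\neq0$ for some prime $w$ of $M$.
\end{itemize}
\end{lem}

\begin{proof}
Over a field $E\supset\mu_l$, a choice of generator of $\mu_l$ identifies
$H^1(E)$ with $E^{\ast}/E^{\ast l}$ and $H^2(E)$ with $\Br(E)[l]$.
Hence $(i)$ follows from the local facts above by taking the direct limit
over the finite subextensions of $k/\bQ_p$.

Let $M$ be a number field. If $\mu_l\subset M$, then $(ii)$ follows from
weak approximation for $n=1$, and from \eqref{brauer} for $n=2$ (correct
the sum of the invariants at a prime outside $T$).
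Under the hypothesis of $(iii)$ the archimedean primes contribute no
$l$-torsion, so \eqref{brauer} also shows that
$H^2(M)\to\bigoplus_wH^2(M_w)$ is injective.
If $\mu_l\not\subset M$, the same conclusions follow from those for
$M(\mu_l)$ by taking invariants under $G(M(\mu_l)/M)$, whose order is
prime to $l$.

For general $M$, $(ii)$ follows by taking the direct limit over the number
fields $F\subset M$. For $(iii)$, take a nonzero class in $H^2(M)$ and
represent it over such an $F$, with $\sqrt{-1}\in F$ if $l=2$.
For each finite subextension $F'$ of $M/F$, the primes of $F'$ at which
the class is nonzero form a nonempty finite set. The inverse limit of
these sets is nonempty, and any element of it is a prime $w$ of $M$ at
which the class is nonzero.
\end{proof}

\begin{lem}\label{inflation}
Let $\Omega$ be an $l$-closed algebraic extension of $\bQ$, and let $E$ be
either $\Omega$ or $\Omega_v$ for a prime $v$ of $\Omega$.
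If $E$ is Galois over a subfield $k$, then
\[
G_k^{(l)}\isom G(E/k)^{(l)}\quad\text{and}\quad H^2(G(E/k))\isom H^2(k).
\]
\end{lem}

\begin{proof}
We have $H^1(\Omega)=0$, hence $H^1(\Omega_v)=0$ for all $v$ by Lemma
\ref{cft} $(ii)$. So $E$ is $l$-closed, which gives the first isomorphism.
Moreover, if $v\mid p$, then $\Omega_v$ contains the unramified
$\bZ_l$-extension of $\bQ_p$, so $H^2(\Omega_v)=0$ by Lemma \ref{cft}
$(i)$. As $\sqrt{-1}\in\Omega$ when $l=2$, Lemma \ref{cft} $(iii)$ gives
$H^2(\Omega)=0$. Thus $H^1(E)=H^2(E)=0$, and the Hochschild--Serre
spectral sequence gives the second isomorphism.
\end{proof}

\begin{definition}
A profinite group $H$ is \emph{of local type} if $H^2(U)\simeq\bF_l$ for
every open subgroup $U\subset H$.
\end{definition}

\begin{prop}\label{neukirch}
Let $\Omega$ be an $l$-closed Galois extension of a number field $K$, and
let $H\subset G(\Omega/K)$ be a closed subgroup of local type.
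Then $H$ fixes exactly one prime $v$ of $\Omega$, and
$\mu_l\subset\Omega_v$.
\end{prop}

\begin{proof}
Put $M\defeq\Omega^H$. For each finite subextension $M'$ of $\Omega/M$,
we have $H^2(M')\simeq\bF_l$ by Lemma \ref{inflation}. Hence, by Lemma
\ref{cft} $(ii)$,
\begin{equation}\label{atmostone}
\text{$M'$ has at most one prime $w$ with $H^2(M'_w)\neq0$.}
\end{equation}
Suppose that $H$ fixes $v$. Then $v$ is the only prime of $\Omega$ above
$v|_M$, and $H=G(\Omega_v/M_v)$, so $H^2(M_v)\simeq H^2(H)\neq0$.
Thus $v$ is unique by \eqref{atmostone}, and $\mu_l\subset M_v$ by Lemma
\ref{cft} $(i)$.

It remains to find $v$. By the uniqueness just proved, a prime fixed by an
open normal subgroup of $H$ is fixed by $H$. So we may suppose that
$\sqrt{-1}\in M$ if $l=2$. By Lemma \ref{cft} $(iii)$, there is a prime
$w$ of $M$ with $H^2(M_w)\neq0$. By Lemma \ref{cft} $(i)$, every prime
$w'$ above $w$ of every $M'$ satisfies $H^2(M'_{w'})\neq0$.
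By \eqref{atmostone}, $w$ therefore has only one extension to $\Omega$,
and $H$ fixes it.
\end{proof}

\section{The correspondence of primes}\label{sec:corr}

In \S\S\ref{sec:corr}--\ref{sec:fields}, we fix number fields $K_1,K_2$,
Galois extensions $\Omega_i/K_i$ such that $\Omega_i$ is $l$-closed, and
an isomorphism
\[
\sigma\colon G_1\defeq G(\Omega_1/K_1)\isom G_2\defeq G(\Omega_2/K_2).
\]
Let $V_i$ be the set of primes $v$ of $\Omega_i$ with
$\mu_l\subset\Omega_{i,v}$.

\begin{prop}\label{phi}
There is a unique map $\phi\colon V_1\to V_2$ such that
$\phi(gv)=\sigma(g)\phi(v)$ for all $g\in G_1$ and $v\in V_1$.
It is bijective.
\end{prop}

\begin{proof}
For $v\in V_1$, the subgroup
$H_v\defeq G(\Omega_{1,v}/K_{1,v}(\mu_l))$ of $D_v(\Omega_1/K_1)$ is of
local type, by Lemma \ref{cft} $(i)$ and Lemma \ref{inflation}.
By Proposition \ref{neukirch}, $\sigma(H_v)$ fixes exactly one prime of
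$\Omega_2$, and it lies in $V_2$. This prime is the only possible value of
$\phi(v)$. The map so defined is equivariant because
$H_{gv}=gH_vg^{-1}$.
Let $\phi'\colon V_2\to V_1$ be the map attached to $\sigma^{-1}$.
Then $\phi'\phi$ is $G_1$-equivariant, so $H_v$ fixes $\phi'\phi(v)$, and
hence $\phi'\phi(v)=v$. Likewise $\phi\phi'$ is the identity.
\end{proof}

We say that finite subextensions $L_i$ of $\Omega_i/K_i$ $(i=1,2)$
\emph{correspond} if $\sigma(G(\Omega_1/L_1))=G(\Omega_2/L_2)$.
Since $H^1(L_i)=H^1(G(\Omega_i/L_i))$, composition with $\sigma$ then
defines a linear map
\[
\sigma^{\ast}\colon H^1(L_2)\to H^1(L_1).
\]

\begin{prop}\label{localdata}
Suppose that $L_1$ and $L_2$ correspond.
Then $v|_{L_1}\mapsto\phi(v)|_{L_2}$ defines a bijection
$S_{L_1}\to S_{L_2}$, again denoted by $\phi$.
For $\p\in S_{L_1}$ and $\q=\phi(\p)$, it has the following properties.
\begin{itemize}
\item[$(i)$]
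Let $p$ be a prime number such that $\Omega_1$ and $\Omega_2$ are
$p$-closed. Then $\p\mid p$ if and only if $\q\mid p$, and in that case
$[L_{1,\p}:\bQ_p]=[L_{2,\q}:\bQ_p]$.
\item[$(ii)$]
There is $c_{\p}\in\bF_l^{\ast}$, equal to $1$ if $\fN(\p)=\fN(\q)$, such
that for every $\chi\in H^1(L_2)$ unramified at $\q$, the character
$\sigma^{\ast}\chi$ is unramified at $\p$ and
\[
(\sigma^{\ast}\chi)(\p)=c_{\p}\,\chi(\q).
\]
\end{itemize}
\end{prop}

\begin{proof}
An equivariant bijection preserves orbits and stabilizers. So $\phi$
induces a bijection $\p\mapsto\q$ from the primes of $L_1$ below $V_1$ to
the primes of $L_2$ below $V_2$, and $\sigma$ maps $D_v(\Omega_1/L_1)$
onto $D_{\phi(v)}(\Omega_2/L_2)$. By Lemma \ref{inflation}, applied to $l$
and to any $p$ as in $(i)$, $\sigma$ induces isomorphisms
\[
H^2(L_{1,\p})\simeq H^2(L_{2,\q}),\qquad
G_{L_{1,\p}}^{(p)}\simeq G_{L_{2,\q}}^{(p)}.
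\]
By local class field theory, $\Hom(G_{L_{1,\p}},\bZ_p)$ has rank
$1+[L_{1,\p}:\bQ_p]$ if $\p\mid p$ and rank $1$ otherwise, and similarly
for $\q$. This proves $(i)$ for all $\p$ below $V_1$.
Now the primes in $S_{L_i}$ lie below $V_i$, and they are exactly the
primes which do not divide $l$ and have nonzero local $H^2$.
Both conditions are preserved (take $p=l$ in $(i)$), so $S_{L_1}$ is
mapped onto $S_{L_2}$.

For $(ii)$, put $\Gamma_{\p}\defeq G_{L_{1,\p}}^{(l)}$. By the structure
of the tame Galois group (cf.\ \cite[(7.5.2)]{NSW}), the inertia subgroup
$I_{\p}\subset\Gamma_{\p}$ and the quotient $\Gamma_{\p}/I_{\p}$ are both
isomorphic to $\bZ_l$, and the Frobenius element acts on $I_{\p}$ as the
$\fN(\p)$-th power. So the commutator subgroup of $\Gamma_{\p}$ is
$I_{\p}^{\fN(\p)-1}\simeq\bZ_l$, and conjugation on it defines a character
$\kappa_{\p}\colon\Gamma_{\p}\to\bZ_l^{\ast}$.
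This character kills $I_{\p}$ and sends Frobenius to $\fN(\p)$, which has
infinite order; hence its kernel is $I_{\p}$. The same holds for $\q$.
Any isomorphism $\Gamma_{\p}\isom\Gamma_{\q}$ carries $\kappa_{\p}$ to
$\kappa_{\q}$. Thus $\sigma$ maps $I_{\p}$ onto $I_{\q}$, and sends the
Frobenius element at $\p$ to the $c$-th power of that at $\q$ for some
$c\in\bZ_l^{\ast}$, with $c=1$ if $\fN(\p)=\fN(\q)$.
Take $c_{\p}\defeq c\bmod l$.
\end{proof}

\section{Preservation of the residue characteristics}\label{sec:char}

In this section, we prove the main lemma and give its first application.

\begin{lem}\label{key}
Let $F$ and $L$ be number fields, $\theta\colon H^1(L)\to H^1(F)$ a linear
map, and $P$ a set of primes of $F$. For each $\p\in P$, let $T_{\p}$ be
a finite set of primes of $L$, and let $d_{\p}$ be a formal
$\bF_l$-linear combination of elements of $T_{\p}$. Suppose that:
\begin{itemize}
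\item[(a)]
each prime of $L$ lies in $T_{\p}$ for only finitely many $\p$;
\item[(b)]
if $\chi\in H^1(L)$ is unramified on $T_{\p}$, then $\theta\chi$ is
unramified at $\p$ and $(\theta\chi)(\p)=\chi(d_{\p})$;
\item[(c)]
the set $Z\defeq\{\p\in P\mid d_{\p}=0\}$ satisfies $\dsup(Z)>0$.
\end{itemize}
Then $d_{\p}=0$ for almost all $\p\in P$.
\end{lem}

\begin{proof}
Each $\chi$ is ramified at only finitely many primes. So, by (a) and (b),
$(\theta\chi)(\p)=0$ for almost all $\p\in Z$.
Hence any $n$ linearly independent elements of the image of $\theta$ cut
out a Galois extension of $F$ of degree $l^n$ in which almost all primes
in $Z$ split completely. The Chebotarev density theorem gives
$\dsup(Z)\leq l^{-n}$. By (c), $\theta$ therefore has finite rank $r$.

Suppose that $d_{\p}\neq0$ for infinitely many $\p$. By (a), we can choose
$\p_0,\dots,\p_r$ among them such that the sets $T_{\p_j}$ are pairwise
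disjoint. By Lemma \ref{cft} $(ii)$, there is a character which is
unramified on the union of these sets and takes any prescribed values
there. In particular, we can find such characters $\chi_0,\dots,\chi_r$
with $\chi_j(d_{\p_j})=1$ and $\chi_j(d_{\p_k})=0$ for $k\neq j$.
By (b), $\theta\chi_0,\dots,\theta\chi_r$ are linearly independent, which
contradicts the definition of $r$.
\end{proof}

If $p\in S_{\bQ}$, then all primes of $K_i$ above $p$ belong to $S_{K_i}$.

\begin{definition}
A prime number $p\in S_{\bQ}$ is \emph{good} (for $\sigma$) if
$\phi(\p)\mid p$ for every prime $\p\mid p$ of $K_1$.
\end{definition}

\begin{prop}\label{char}
Suppose that $\Omega_1$ and $\Omega_2$ are $p$-closed for all $p$ in a set
$\Sigma_0\subset S_{\bQ}$ with $\dsup(\Sigma_0)>0$.
Then almost all $p\in S_{\bQ}$ are good.
\end{prop}

\begin{proof}
By global class field theory (cf.\ \cite[Chapter VI]{Neukirch3}),
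$H^1(K_i)$ is the group of continuous $\bF_l$-valued characters of the
id\`ele class group of $K_i$. Such a character $\chi$ is unramified at
$\p$ if and only if it kills the units of $K_{i,\p}$, and $\chi(\p)$ is
then its value at a uniformizer. Restriction to the id\`ele classes of
$\bQ$ defines a linear map $t_i\colon H^1(K_i)\to H^1(\bQ)$.

Let $P$ be the set of $p\in S_{\bQ}$ that are unramified in $K_1$ and
$K_2$. Each $p\in P$ is a uniformizer at all primes of $K_i$ above it.
So if $\chi\in H^1(K_i)$ is unramified above $p$, then $t_i\chi$ is
unramified at $p$ and $(t_i\chi)(p)=\sum_{\p\mid p}\chi(\p)$. Put
\[
\theta\defeq t_1\sigma^{\ast}-t_2\colon H^1(K_2)\to H^1(\bQ),\qquad
d_p\defeq\sum_{\p\mid p}c_{\p}\,\phi(\p)-\sum_{\q\mid p}\q,
\]
where $\p$ and $\q$ denote primes of $K_1$ and $K_2$, respectively.
Let $T_p$ consist of all the primes $\phi(\p)$ and $\q$ in these two sums.

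We check the conditions of Lemma \ref{key}. A prime of $K_2$ lies in at
most two of the sets $T_p$, which gives (a). Proposition \ref{localdata}
$(ii)$ gives (b). Let $p\in\Sigma_0\cap P$. By Proposition
\ref{localdata} $(i)$, $\phi$ maps the primes of $K_1$ above $p$
bijectively to those of $K_2$, and preserves their local degrees.
As $p$ is unramified, it preserves their norms. So $c_{\p}=1$ for all
$\p\mid p$, and $d_p=0$. This gives (c).

Hence $d_p=0$ for almost all $p\in P$. Such a $p$ is good, because the
primes $\phi(\p)$ are distinct and the coefficients $c_{\p}$ are nonzero.
\end{proof}

\section{Construction of the field isomorphism}\label{sec:fields}

In this section, we apply Lemma \ref{key} a second time.

\begin{prop}\label{fields}
Suppose that almost all $p\in S_{\bQ}$ which split completely in $K_1$ are
good. Then $\sigma$ is induced by exactly one element of
$\Iso(\Omega_2/K_2,\Omega_1/K_1)$.
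\end{prop}

\begin{proof}
Let $L_1/K_1$ and $L_2/K_2$ be corresponding finite Galois subextensions.
Choose a finite Galois extension $N/\bQ$ containing $L_1$, $L_2$ and
$\mu_l$. Let $P$ be the set of primes of $N$ lying above good prime
numbers that split completely in $N$. Any $p\neq l$ that splits completely
in $N$ belongs to $S_{\bQ}$, so $P$ contains almost all primes of $N$ of
degree one. Thus $P$ has Dirichlet density one.

Let $\fP\in P$ lie above $p$. Since $p$ splits completely in $N$, we have
a bijection
\begin{equation}\label{embeddings}
\{\text{embeddings }L_2\to N\}\isom\{\text{primes of $L_2$ above $p$}\},
\qquad\tau\mapsto\tau^{-1}(\fP).
\end{equation}
Since $p$ is good, $\phi(\fP|_{L_1})$ lies above $p$. So there is a unique
embedding $\tau_{\fP}$ with
\[
\phi(\fP|_{L_1})=\tau_{\fP}^{-1}(\fP).
\]
There are only finitely many embeddings. Hence one of them, say $\tau$,
equals $\tau_{\fP}$ for a set of $\fP$ of positive upper density.

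Let $\res_1\colon H^1(L_1)\to H^1(N)$ and
$\res_\tau\colon H^1(L_2)\to H^1(N)$ be the restriction maps along the
inclusion and along $\tau$, respectively. Put
\[
\theta\defeq\res_1\sigma^{\ast}-\res_\tau\colon H^1(L_2)\to H^1(N),\qquad
d_{\fP}\defeq\phi(\fP|_{L_1})-\tau^{-1}(\fP),
\]
and let $T_{\fP}$ be the set of primes of $L_2$ above $p=\fP|_{\bQ}$.
Conditions (a) and (c) of Lemma \ref{key} are clear.
The primes $\fP$, $\fP|_{L_1}$, $\phi(\fP|_{L_1})$ and $\tau^{-1}(\fP)$
all have norm $p$. So the restriction maps preserve the values of
unramified characters at these primes, and $c_{\fP|_{L_1}}=1$ in
Proposition \ref{localdata} $(ii)$. This gives (b).
We conclude that $\tau_{\fP}=\tau$ for almost all $\fP\in P$.

Choose $\fP\in P$ such that this equality holds for all its conjugates
over $\bQ$. For $g\in G(N/K_1)$, let $\bar g\in G(L_2/K_2)$ be the image
of $g|_{L_1}$ under the isomorphism induced by $\sigma$.
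The equivariance of $\phi$ gives
\[
(g\tau)^{-1}(\fP)=\phi\bigl((g^{-1}\fP)|_{L_1}\bigr)
=\bar g^{-1}\phi(\fP|_{L_1})=(\tau\bar g)^{-1}(\fP).
\]
By \eqref{embeddings}, it follows that
\begin{equation}\label{equivariant}
g\tau=\tau\bar g\qquad\text{for all }g\in G(N/K_1).
\end{equation}
Taking fixed fields, we get $\tau(L_2)\subset L_1$ and
$\tau(K_2)\subset K_1$. On the other hand, $\phi$ maps the $[L_1:\bQ]$
primes of $L_1$ above $p$ injectively to the $[L_2:\bQ]$ primes of $L_2$
above $p$. Therefore $\tau(L_2)=L_1$. As $[L_1:K_1]=[L_2:K_2]$, we also
have $\tau(K_2)=K_1$.

Thus, for each $L_1$, the elements of $\Iso(L_2/K_2,L_1/K_1)$ satisfying
\eqref{equivariant} form a nonempty finite set. By \eqref{equivariant},
such an element maps each intermediate field of $L_2/K_2$ onto the
corresponding one of $L_1/K_1$. So these sets form an inverse system under
restriction. Its limit is nonempty, and consists of elements of
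$\Iso(\Omega_2/K_2,\Omega_1/K_1)$ inducing $\sigma$.

Finally, let $\rho\in\Iso(\Omega_2/K_2,\Omega_1/K_1)$ be any element
inducing $\sigma$. Then $v\mapsto\rho^{-1}(v)$ is an equivariant map
$V_1\to V_2$, so it equals $\phi$ by Proposition \ref{phi}.
Hence $\rho|_{L_2}=\tau_{\fP}$ for any $L_2$ and $\fP$ as above, and
$\rho$ is unique.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

It remains to choose the prime number $l$.

\begin{lem}\label{choice}
Let $\Sigma$ be a set of prime numbers with $\dsup(\Sigma)>0$. Then there
is $l\in\Sigma$ such that
$\dsup(\{p\in\Sigma\mid p\equiv1\bmod l\})>0$.
\end{lem}

\begin{proof}
The hypothesis implies $\sum_{l\in\Sigma}l^{-1}=\infty$. So some finite
subset $\Sigma'\subset\Sigma$ satisfies
\[
\prod_{l\in\Sigma'}\Bigl(1-\frac1{l-1}\Bigr)<\dsup(\Sigma).
\]
By Dirichlet's theorem, the left side is the density of the prime numbers
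$p$ such that $p\not\equiv1\bmod l$ for all $l\in\Sigma'$.
By the subadditivity of $\dsup$, some $l\in\Sigma'$ has the required
property.
\end{proof}

\begin{theorem}\label{main}
Let $\Omega_1/K_1$ and $\Omega_2/K_2$ be Galois extensions of number
fields $K_1,K_2$. Suppose that $\Omega_1$ and $\Omega_2$ are $p$-closed
for all $p$ in a set $\Sigma$ of prime numbers with $\dsup(\Sigma)>0$.
Then each isomorphism $G(\Omega_1/K_1)\isom G(\Omega_2/K_2)$ is induced
by exactly one element of $\Iso(\Omega_2/K_2,\Omega_1/K_1)$.
\end{theorem}

\begin{proof}
Choose $l$ as in Lemma \ref{choice}. Apply Proposition \ref{char} with
$\Sigma_0=\Sigma\cap S_{\bQ}$, and then Proposition \ref{fields}.
\end{proof}

\begin{cor}\label{proC}
Let $K_1,K_2$ be number fields, and let $\cC_1,\cC_2$ be full classes of
finite groups, at least one of which satisfies $\dsup(\Sigma(\cC_i))>0$.
Then $\tau\mapsto(g\mapsto\tau^{-1}g\tau)$ is a bijection
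$\Iso(K_2^{\cC_2}/K_2,K_1^{\cC_1}/K_1)\to
\Iso(G_{K_1}^{\cC_1},G_{K_2}^{\cC_2})$.
\end{cor}

\begin{proof}
If the two groups are not isomorphic, both sets are empty. Suppose that
they are isomorphic. Since $K_i$ has cyclic extensions of every prime
degree, $\Sigma(\cC_i)$ is the set of $p$ such that $G_{K_i}^{\cC_i}$ has
a quotient of order $p$. Hence $\Sigma(\cC_1)=\Sigma(\cC_2)$.

By Theorem \ref{main}, it now suffices to see that $K_i^{\cC_i}$ is
$p$-closed for $p\in\Sigma(\cC_i)$. A cyclic extension of $K_i^{\cC_i}$ of
degree $p$ would come from a cyclic extension $L'/L$ of degree $p$ with
$L'\not\subset K_i^{\cC_i}$, where $L$ is a finite Galois subextension of
$K_i^{\cC_i}/K_i$. But the Galois group of the Galois closure of $L'/K_i$
is an extension of $G(L/K_i)$ by a $p$-group, so it lies in $\cC_i$.
This forces $L'\subset K_i^{\cC_i}$.
\end{proof}

In the relative situation, Proposition \ref{char} is not needed.

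\begin{theorem}\label{relative}
Let $l$ be a prime number, and let $\Omega_1/K_1$ and $\Omega_2/K_2$ be
Galois extensions of number fields $K_1,K_2$, with $\Omega_1$ and
$\Omega_2$ both $l$-closed.
Then each isomorphism $\sigma\colon G(\Omega_1/K_1)\isom G(\Omega_2/K_2)$
that commutes with the restriction maps to $G_{\bQ}^{\ab,(l)}$ is induced
by exactly one element of $\Iso(\Omega_2/K_2,\Omega_1/K_1)$.
\end{theorem}

\begin{proof}
By Proposition \ref{fields}, it suffices to show that each $p\in S_{\bQ}$
which splits completely in $K_1$ is good. Suppose that $\p\mid p$ and
that $\phi(\p)$ lies above $q\neq p$. By Lemma \ref{cft} $(ii)$, there is
$\psi\in H^1(\bQ)$, unramified at $p$ and $q$, with $\psi(p)=1$ and
$\psi(q)=0$. Its restrictions $\psi_i\in H^1(K_i)$ satisfy
$\sigma^{\ast}\psi_2=\psi_1$ by hypothesis. Proposition \ref{localdata}
$(ii)$ then gives
\[
1=\psi_1(\p)=c_{\p}\,\psi_2(\phi(\p))=0,
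\]
which is absurd.
\end{proof}

\begin{rem}
The proof of Theorem \ref{main} also applies to some sets $\Sigma$ of
density zero. Condition (c) of Lemma \ref{key} was used only to ensure
that the characters in $H^1(F)$ vanishing at almost all primes in $Z$ form
a finite group. Fix $l$, and list the nonzero elements of the countable
group $H^1(\bQ)$ as $\psi_1,\psi_2,\dots$, each occurring infinitely
often. Since $[\bQ(\mu_l):\bQ]$ is prime to $l$, the Chebotarev density
theorem provides $p_n\in S_{\bQ}$ such that $p_n>2^n$, $\psi_n$ is
unramified at $p_n$, and $\psi_n(p_n)\neq0$.
No nonzero character vanishes at almost all the $p_n$.
So the conclusion of Theorem \ref{main} holds for
$\Sigma=\{l,p_1,p_2,\dots\}$, although $\sum_{p\in\Sigma}p^{-1}<\infty$.
\end{rem}

\begin{thebibliography}{Y}

\bibitem[CdSLMS]{CdSLMS}
Cornelissen, G., de Smit, B., Li, X., Marcolli, M. and Smit, H.,
Characterization of global fields by Dirichlet $L$-series,
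Res. Number Theory 5 (2019), Paper No. 7.

\bibitem[Ivanov]{Ivanov}
Ivanov, A., On a generalization of the Neukirch--Uchida theorem,
Mosc. Math. J. 17 (2017), 371--383.

\bibitem[Karshon-Shusterman]{KS}
Karshon, I. and Shusterman, M., Pro-$\ell$-by-cyclotomic and tamely
ramified variants of the Neukirch--Uchida theorem,
preprint (2026), arXiv:2601.01251.

\bibitem[Neukirch1]{Neukirch1}
Neukirch, J., Kennzeichnung der $p$-adischen und der endlichen
algebraischen Zahlk\"orper, Invent. Math. 6 (1969), 296--314.

\bibitem[Neukirch2]{Neukirch2}
Neukirch, J., Kennzeichnung der endlich-algebraischen Zahlk\"orper durch
die Galoisgruppe der maximal aufl\"osbaren Erweiterungen,
J. Reine Angew. Math. 238 (1969), 135--147.

\bibitem[Neukirch3]{Neukirch3}
Neukirch, J., Algebraic Number Theory,
Grundlehren Math. Wiss. 322, Springer, 1999.

\bibitem[NSW]{NSW}
Neukirch, J., Schmidt, A. and Wingberg, K., Cohomology of Number Fields,
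2nd ed., Grundlehren Math. Wiss. 323, Springer, 2008.

\bibitem[Saidi-Tamagawa]{ST}
Sa\"\i di, M. and Tamagawa, A., The $m$-step solvable anabelian geometry
of number fields, J. Reine Angew. Math. 789 (2022), 153--186.

\bibitem[Shimizu1]{Shimizu1}
Shimizu, R., The Neukirch--Uchida theorem with restricted ramification,
J. Reine Angew. Math. 785 (2022), 187--217.

\bibitem[Shimizu2]{Shimizu2}
Shimizu, R., The pro-$\mathcal C$ anabelian geometry of number fields,
preprint (2023), arXiv:2303.02931, revised version.

\bibitem[Shimizu3]{Shimizu3}
Shimizu, R., The pro-$p$ anabelian geometry of number fields with a
complex prime, preprint (2026), arXiv:2612.29355.

\bibitem[Smit]{Smit}
Smit, H., $L$-series and isomorphisms of number fields,
preprint (2019), arXiv:1901.06198.

\bibitem[Solomatin]{Solomatin}
Solomatin, P., A note on representations of finite groups with a view
towards the Neukirch--Uchida theorem, preprint (2026), arXiv:2611.39872.

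\bibitem[Sueyoshi]{Sueyoshi}
Sueyoshi, Y., A characterization of number fields by $p$-closed
extensions, J. Number Theory 28 (1988), 145--151.

\bibitem[Uchida1]{Uchida1}
Uchida, K., Isomorphisms of Galois groups,
J. Math. Soc. Japan 28 (1976), 617--620.

\bibitem[Uchida2]{Uchida2}
Uchida, K., Isomorphisms of Galois groups of solvably closed Galois
extensions, Tohoku Math. J. 31 (1979), 359--362.

\end{thebibliography}

\end{document}
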